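\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Bog}{\mathcal{B}}

\begin{document}

\title{Non-perturbative loss of predictability in degenerate $f(R)$ models:\\ every spacetime is a limit of their vacuum solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An $f(R)$ model with $f(R_0)=f'(R_0)=0$ admits every metric with Ricci scalar $R_0$ as a vacuum solution. The case against such degenerate models has so far rested on perturbation theory, constraint counting and particular solutions. In this article, we prove three theorems about their full field equations, without symmetry assumptions. First, every smooth Lorentzian metric is a uniform limit of exact vacuum solutions, and it need only be modified near the region where $R\neq R_0$. Second, every solution with $R=R_0$ admits exact, physically inequivalent deformations which are confined to an arbitrarily small ball and are arbitrarily small together with their derivatives. Uniqueness in the Cauchy problem thus fails around each of these solutions. Third, under a mild condition on $f$, such a solution can be approached in $C^1$ by solutions with $R\not\equiv R_0$ only if an overdetermined linear equation has a non-trivial solution, which is not the case for Kerr--(Anti-)de Sitter black holes. As applications, we glue arbitrary past and future solutions to each other, and insert closed timelike curves in any region without altering its exterior.
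\end{abstract}

\maketitle

\section{Introduction}

A classical theory of gravity is expected to single out some geometries among all conceivable ones, and to determine their future from their past. General Relativity (GR) does both. Its equations leave an imprint even when the metric is known only coarsely: a high-frequency limit of vacuum solutions need not be vacuum, but, under standard hypotheses, its effective stress-energy tensor is traceless and obeys the weak energy condition \cite{Burnett,GreenWald}.

Among the $f(R)$ generalisations of GR, those satisfying $f(R_0)=f'(R_0)=0$ for some constant $R_0$ are special, since every metric with $R=R_0$ solves their vacuum equations \cite{Nzioki,Calza}. Casado-Turri\'on, de la Cruz-Dombriz and Dobado \cite{CCD1} named these models \textit{$R_0$-degenerate} and argued that they are not viable. They showed that no graviton propagates on Minkowski spacetime when $R_0=0$, assessed stability through the Einstein-frame potential, and exhibited pathological static solutions. They also observed that the models appear to lack predictive power, and suggested that their constant-curvature solutions might be glued to one another rather freely.

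The linear theory is by now well understood. The spectrum is empty for $f=R^2$ on flat spacetime \cite{Hell,Golovnev,Karananas}, and for all degenerate models on maximally-symmetric backgrounds \cite{CCD2,Pantoja}. Barker and Glavan \cite{BarkerGlavan} covered all $R=0$ backgrounds of $f=R^2$, as well as higher perturbative orders. Glavan and Vokrouhlick\'y \cite{GlavanV} established the empty linear spectrum on all degenerate backgrounds of general $f(R)$ models. The last two works stress that three degrees of freedom propagate where $f'\neq0$, and that perturbation theory cannot describe the vicinity of a degenerate background. This leaves open what the exact solutions in that vicinity are.

In the present work, we shall address this question directly. We will prove that the exact vacuum solutions of any degenerate model are uniformly dense among \textit{all} Lorentzian metrics, and that each solution with $R=R_0$ has exact, localised and arbitrarily small deformations. The Ricci scalar behaves in the opposite way: near many backgrounds, it cannot be perturbed at all.

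The closest mathematical precedents are Riemannian. Lohkamp \cite{Lohkamp} showed that scalar curvature can be lowered, by an almost prescribed amount, through uniformly small deformations. Aliouane, Rifford and Theilli\`ere \cite{ART} reproved this using oscillations. Exact prescription was achieved by Wan \cite{Wan} and, in localised form, by Touati and Wan \cite{TouatiWan}. These approximation theorems are necessarily one-sided, because lower bounds on Riemannian scalar curvature survive uniform limits \cite{Gromov}. In indefinite signature, Nardmann \cite{Nardmann} prescribed the scalar curvature of compact manifolds by elliptic methods, under further hypotheses in the Lorentzian case, such as positivity of the prescribed function somewhere.

Our oscillating ansatz is of the type introduced by Choquet-Bruhat \cite{CB} and used in \cite{ART,Wan,TouatiWan}. We also borrow from initial-data gluing the use of Bogovski\u{\i} operators \cite{MOT}, and that of oscillations to remove finitely many obstructions \cite{CR,MOT}. The additional ingredient is a polarisation built from two null directions. It makes the averaged change of $R$ \textit{linear} in a freely chosen function, which may therefore change sign or vanish.

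The article is arranged as follows. Section \ref{sec:prelim} collects definitions and basic formulae. Section \ref{sec:flex} contains the density and non-uniqueness theorems, and Section \ref{sec:rigid} the rigidity theorem. Section \ref{sec:examples} applies them to specific spacetimes, and Section \ref{sec:conclusions} presents our conclusions. Two analytic estimates are proven in the Appendices. Readers interested only in the statements may go directly to Results \ref{res:density}--\ref{res:rigid} and Table \ref{tab:K}.

We use the $(+,+,+)$ conventions of Misner, Thorne and Wheeler, with $\eta=\mathrm{diag}(-1,1,1,1)$; the sign of $R$ agrees with that in \cite{CCD1}. Spacetimes $(M,g)$ are smooth, connected, four-dimensional and without boundary. The vacuum equations following from the action $\int\dif^4x\sqrt{-g}\,f(R)$ are
\begin{equation}\label{eom}
f'(R)R_{\mu\nu}-\frac{f(R)}{2}g_{\mu\nu}-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)f'(R)=0.
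\end{equation}
We only require $f$ to be $C^1$. A \textit{vacuum solution} is a smooth metric for which $f'(R)$ is $C^2$ and \eqref{eom} holds.

\section{Degenerate $f(R)$ models and the constant-curvature equation}\label{sec:prelim}

Following \cite{CCD1}, a model is \textit{$R_0$-degenerate} if
\begin{equation}\label{deg}
f(R_0)=0,\qquad f'(R_0)=0,
\end{equation}
and its \textit{constant-curvature solutions} are the metrics with $R[g]=R_0$. Examples include $f=|R|^{p}$ with $p>1$ and $R_0=0$, as well as $f=R-R_0/2-R^2/(2R_0)$.

In any chart, the Ricci scalar reads
\begin{equation}\label{R}
R[g]=A(g)\,\partial^2g+Q(g)(\partial g,\partial g),
\end{equation}
where
\begin{equation}\label{AQ}
A(g)\,\partial^2g=(g^{\mu\alpha}g^{\nu\beta}-g^{\mu\nu}g^{\alpha\beta})\,\partial_\mu\partial_\nu g_{\alpha\beta},\qquad
Q(g)(\partial g,\partial g)=\Gamma_{\rho\mu\nu}\Gamma^{\rho\mu\nu}-\Gamma_\rho\Gamma^\rho .
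\end{equation}
Here $\Gamma_{\rho\mu\nu}=\frac12(\partial_\mu g_{\nu\rho}+\partial_\nu g_{\mu\rho}-\partial_\rho g_{\mu\nu})$, $\Gamma_\rho=g^{\mu\nu}\Gamma_{\rho\mu\nu}$, and $Q(g)$ is regarded as a symmetric bilinear form. Moving one derivative outwards gives
\begin{equation}\label{div}
R[g]=\partial\,[A(g)\,\partial g]+\tilde Q(g)(\partial g,\partial g),
\end{equation}
with $\tilde Q$ smooth in $g$. In particular, if $g_i\to g$ in $C^1$, then $R[g_i]\to R[g]$ as distributions. We write $L_g$ for the linearisation of $R$ at $g$, so that $L_\eta v=\partial_\mu\partial_\nu(v^{\mu\nu}-\eta^{\mu\nu}v^\rho{}_\rho)$.

Local constructions will take place in the Euclidean ball $B$ of radius $2$ about the origin of $\mathbb R^4$, with coordinates $(t,x,y,z)$. The concentric unit ball is $B_1$. Metrics are smooth near $\bar B$, and a field is \textit{localised} if it is smooth on $\mathbb R^4$ and vanishes outside $\bar B$. We denote the norm of the Sobolev space $W^{j,8}$ by $\|\cdot\|_j$, the supremum norm by $\|\cdot\|_\infty$, and set $\|v\|_{C^1}=\|v\|_\infty+\|\partial v\|_\infty$. The letter $C$ stands for universal constants unless otherwise stated. For localised fields, the Sobolev and Gagliardo--Nirenberg inequalities give
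\begin{equation}\label{GN}
\|v\|_\infty\le C\|v\|_1,\qquad \|v\|_{C^1}\le C\|v\|_1^{1/2}\|v\|_2^{1/2}.
\end{equation}
Moreover, linearising \eqref{div} shows that, for metrics $g_1,g_2$ in a small $C^1$ neighbourhood of $\eta$,
\begin{equation}\label{Lip}
\|(L_{g_1}-L_{g_2})v\|_{-1}\le C\,\|g_1-g_2\|_{C^1}\|v\|_1 .
\end{equation}

Finally, we fix $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and $\omega\in C_c^\infty(B_1)$ with $\int\omega=1$. The five functions $(\omega,\partial_\mu\omega)$ are collected in a vector $\psi$, and $c\cdot\psi$ denotes their linear combination with coefficients $c\in\mathbb R^5$.

\section{Loss of predictability in $R_0$-degenerate $f(R)$ models}\label{sec:flex}

Our two main Results make no assumption on $f$ other than \eqref{deg}. Sizes of tensors on $M$ are measured with any fixed Riemannian metric.

\begin{result}\label{res:density}
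Consider an $R_0$-degenerate model and an arbitrary spacetime $(M,g)$. Let $U$ be an open set containing the support of $R[g]-R_0$. For every positive continuous function $\varepsilon$ on $M$, there is a smooth vacuum solution $\hat g$ on $M$ such that
\begin{equation}
R[\hat g]=R_0,\qquad |\hat g-g|<\varepsilon,\qquad \hat g=g\ \text{ outside }U.
\end{equation}
On each compact set, the first derivatives of $\hat g$ are bounded independently of $\varepsilon$.
\end{result}

\begin{result}\label{res:nonunique}
Let $g$ be any constant-curvature solution of an $R_0$-degenerate model. Every non-empty open set contains a closed coordinate ball $\bar B$ for which there are constant-curvature solutions $g_s$, $0<s<s_0$, such that
(i) $g_s=g$ outside $\bar B$;
(ii) $g_s\to g$ uniformly, together with each derivative, as $s\to0$; and
(iii) no isometry from $g_s$ to $g$ is the identity on a non-empty open subset of $M\setminus\bar B$.
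\end{result}

By Result \ref{res:density}, the light cones, the volumes and the proper times along given curves of any spacetime are reproduced, to any accuracy, by a vacuum solution. The derivative bound implies, by interpolation, local convergence in every H\"older norm $C^{0,\alpha}$ with $\alpha<1$. This is optimal, for the same reason as in the Riemannian case \cite{Wan}: by \eqref{div}, a smooth $C^1$ limit of metrics with $R=R_0$ has $R=R_0$.

Result \ref{res:nonunique} shows that restricting attention to small, smooth perturbations does not restore predictability. If $g$ is globally hyperbolic, then so is $g_s$ for small $s$, by stability of that property \cite{BNM}. The two metrics agree near any Cauchy surface avoiding $\bar B$. They are thus inequivalent developments of the same initial data, however many time derivatives those data include.

The proofs go as follows. We first change the Ricci scalar approximately, by means of a high-frequency wave. We then remove the error exactly within a ball. Finally, we deduce each Result in turn.

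\subsection{High-frequency waves with two null polarisations}

Let $\sigma>0$ be a small universal constant, let $\|g-\eta\|_{C^1}\le\sigma/2$ on $\bar B$, and choose a number $a>0$ and a function $e\in C_c^\infty(B_1)$. Set $\xi=\dif z$ and $q=g^{\mu\nu}\xi_\mu\xi_\nu$, which is close to $1$. Gram--Schmidt orthonormalisation of $\dif z,\dif t,\dif x$ yields covectors $\vartheta^3,\vartheta^0,\vartheta^1$. The covectors $l=(\vartheta^1+\vartheta^0)/\sqrt2$ and $n=(\vartheta^1-\vartheta^0)/\sqrt2$ are null and orthogonal to $\xi$, and $l_\mu n^\mu=1$. We define
\begin{equation}\label{S}
S_{\mu\nu}=a\chi\,l_\mu l_\nu-\frac{4e}{aq}\,n_\mu n_\nu .
\end{equation}
Since $\chi e=e$, this smooth tensor satisfies
\begin{equation}\label{TT}
S_{\mu\nu}\xi^\nu=0,\qquad S^\mu{}_\mu=0,\qquad q\,S_{\mu\nu}S^{\mu\nu}=-8e .
\end{equation}
Lorentzian signature is essential here, for a positive-definite metric would force $e\le0$.

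For a large frequency $\lambda$, let $\theta=\lambda z-\pi/2$ and
\begin{equation}\label{H}
H_1=\frac{\sin\theta}{\lambda}\,S-\frac{b\cos\theta}{3q\lambda^2}\,g,\qquad
H_2=\frac{7e\cos2\theta}{12q\lambda^2}\,g,
\end{equation}
where
\begin{equation}
b=A^{\mu\nu\alpha\beta}(g)\,(\xi_\mu\partial_\nu+\xi_\nu\partial_\mu)S_{\alpha\beta}+2Q(g)(\partial g,\xi\otimes S).
\end{equation}
Both tensors are localised, and
\begin{equation}\label{Hbounds}
\partial^jH_1=\bigo(\lambda^{j-1}),\qquad \partial^jH_2=\bigo(\lambda^{j-2}),\qquad
\|\partial H_1\|_\infty\le C\left(a+\frac{\|e\|_\infty}{a}\right)+\bigo(\lambda^{-1}).
\end{equation}
Constants implicit in $\bigo$ may depend on $g$, $a$ and $e$, but not on $\lambda$ or on the amplitude $s$ introduced below. They are uniform when $e$ ranges over a bounded subset of a finite-dimensional space.

\begin{lemma}\label{lem:wave}
For $0\le s\le1$ and large $\lambda$, uniformly on $\bar B$,
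\begin{equation}\label{wave}
R[g+sH_1+s^2H_2]=R[g]+s^2e+s\,L_gH_1+\bigo(s^2/\lambda).
\end{equation}
Moreover, $\|L_gH_1\|_\infty=\bigo(\lambda^{-1})$ and $\|L_gH_1\|_{-1}=\bigo(\lambda^{-2})$.
\end{lemma}

\begin{proof}
After substitution in \eqref{R}, the left-hand side is $\lambda$ times a smooth function of the position, $\theta$, $s$ and $1/\lambda$, periodic in $\theta$. We expand in $1/\lambda$ at fixed $\theta$. The term of order $\lambda$ is proportional to $S^{\mu\nu}\xi_\mu\xi_\nu-qS^\mu{}_\mu$, and so vanishes. At order $\lambda^0$ one finds $R[g]$ plus the following contributions.
\begin{itemize}
\item The terms linear in $S\sin\theta/\lambda$ give $s\,b\cos\theta$, by the definition of $b$.
\item The change $-sS^{\mu\nu}\sin\theta/\lambda$ of the inverse metric in $A$ multiplies the second derivative $-s\lambda\sin\theta\,\xi_\mu\xi_\nu S_{\alpha\beta}$. By \eqref{TT}, only the variation of $g^{\alpha\beta}$ in the second term of $A$ contributes. It gives $-s^2qS_{\mu\nu}S^{\mu\nu}\sin^2\theta$.
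\item The oscillating part of $\Gamma_{\rho\mu\nu}$ is $\frac s2\cos\theta\,(\xi_\mu S_{\nu\rho}+\xi_\nu S_{\mu\rho}-\xi_\rho S_{\mu\nu})$. Its trace vanishes and its three terms are mutually orthogonal, so it gives $\frac34s^2qS_{\mu\nu}S^{\mu\nu}\cos^2\theta$.
\item Since $A^{\mu\nu\alpha\beta}\xi_\mu\xi_\nu g_{\alpha\beta}=-3q$, the terms in \eqref{H} proportional to $g$ give $-s\,b\cos\theta+7s^2e\cos2\theta$.
\end{itemize}
By \eqref{TT}, the second and third contributions add up to $s^2(e-7e\cos2\theta)$. The sum of all four is therefore $s^2e$.

The remainder is $1/\lambda$ times a smooth function of the same variables. It vanishes at $s=0$, where its $s$-derivative is $L_gH_1$. Taylor's theorem in $s$ gives \eqref{wave}. It also follows that $L_gH_1=\lambda^{-1}(p_1\sin\theta+p_2\cos\theta)$, with $p_1,p_2$ localised and bounded in $C^1$ independently of $\lambda$. One integration by parts in $z$ gives the last estimate.
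\end{proof}

\subsection{Exact solutions within a ball}

Localised deformations of a flat metric cannot produce arbitrary changes of $R$ at linear order, since $L_\eta v$ is orthogonal to the five affine functions. The next lemma, proven in Appendix \ref{app:corr}, removes an error up to five such obstructions.

\begin{lemma}\label{lem:corr}
For sufficiently small universal constants $\sigma,\delta>0$, the following holds. Let $\|G-\eta\|_{C^1}\le\sigma$, let $E$ be a localised function, and put
\begin{equation}
\rho_1=\|E\|_{-1},\qquad \rho_2=\|E\|_0+\|\partial^2G\|_\infty\,\rho_1 .
\end{equation}
If $\rho_1\rho_2\le\delta$, there are a localised symmetric tensor $v$ and a vector $\beta\in\mathbb R^5$ such that
\begin{equation}\label{corr}
R[G+v]=R[G]-E+\beta\cdot\psi,\qquad \|v\|_1+|\beta|\le C\rho_1,\qquad \|v\|_2\le C\rho_2 .
\end{equation}
On any $C^\infty$-compact family of such pairs $(G,E)$, the vector $\beta$ is continuous and $v$ is bounded in every $C^j$. The linear equation $L_Gv=-E+\beta\cdot\psi$ is solvable with the same bounds for every localised $E$, with $(v,\beta)$ linear in $E$.
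\end{lemma}

Because $e$ is unrestricted in \eqref{S}, the wave itself can absorb the obstructions.

\begin{lemma}\label{lem:local}
There are universal constants $a_0,C_0>0$ with the following property. Let $\|g-\eta\|_{C^1}\le\sigma/2$, $0<a\le a_0$, and $e\in C_c^\infty(B_1)$ with $\|e\|_\infty\le a^2$. Then there are localised tensors $h$, with $\|h\|_\infty$ arbitrarily small, such that
\begin{equation}
R[g+h]=R[g]+e,\qquad \|\partial h\|_\infty\le C_0a .
\end{equation}
\end{lemma}

\begin{proof}
Choose $c_0>0$ such that $\|c\cdot\psi\|_\infty\le a^2$ whenever $|c|\le c_0$. For each such $c$, build $H_1$ and $H_2$ from the function $e-c\cdot\psi$, and set $G_c=g+H_1+H_2$. By \eqref{Hbounds}, $\|G_c-\eta\|_{C^1}\le\sigma$ if $a_0$ is small and $\lambda$ is large, while $\|\partial^2G_c\|_\infty=\bigo(\lambda)$. By Lemma \ref{lem:wave},
\begin{equation}
R[G_c]=R[g]+e-c\cdot\psi+E_c,
\end{equation}
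with $E_c$ localised and $\|E_c\|_\infty=\bigo(\lambda^{-1})$. Thus $\rho_1=\bigo(\lambda^{-1})$ and $\rho_2=\bigo(1)$, uniformly in $c$. For large $\lambda$, Lemma \ref{lem:corr} and \eqref{GN} give
\begin{equation}
R[G_c+v_c]=R[g]+e+[\beta(c)-c]\cdot\psi,\qquad \beta(c)=\bigo(\lambda^{-1}),\qquad \|v_c\|_{C^1}=\bigo(\lambda^{-1/2}).
\end{equation}
For large $\lambda$, the continuous map $\beta$ sends the ball $|c|\le c_0$ into itself. It has a fixed point by Brouwer's theorem, and $h=H_1+H_2+v_c$ has the required properties there.
\end{proof}

\subsection{Proof of Result \ref{res:density}}

Let $e=R_0-R[g]$. Cover its support by a locally finite family of patches $V_1,V_2,\dots$, each relatively compact in a chart contained in $U$, and such that $|g-\eta|<\sigma/8$ in that chart. A partition of unity gives $e=\sum_ie_i$ with $e_i\in C_c^\infty(V_i)$; we discard those $e_i$ which vanish. These choices do not depend on $\varepsilon$. After decreasing $\varepsilon$, we may assume that every tensor within $\varepsilon$ of $g$ is Lorentzian and lies within $\sigma/4$ of $\eta$ on each $V_i$.

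Starting from $g_0=g$, we shall construct smooth metrics $g_i$ such that $g_i-g_{i-1}$ is supported in $V_i$ and
\begin{equation}\label{step}
R[g_i]=R[g_{i-1}]+e_i,\qquad |g_i-g_{i-1}|<2^{-i}\varepsilon,\qquad |\partial(g_i-g_{i-1})|\le NC_0a_i .
\end{equation}
Here $a_i=\|e_i\|_\infty^{1/2}$, $N$ is a universal integer, and derivatives refer to the chart of $V_i$.

Consider the balls of radius $\ell$ which are centred on the lattice $(\ell/2)\mathbb Z^4$ and meet the support of $e_i$. They cover that support. No point belongs to more than $N$ of the closed doubled balls, with $N$ independent of $\ell$. Choose $\ell$ so small that the closed doubled balls lie in $V_i$ and
\begin{equation}\label{ell}
\ell a_i\le a_0,\qquad \ell\left(\sup_{V_i}|\partial g_{i-1}|+NC_0a_i\right)\le\frac\sigma4 .
\end{equation}
Split $e_i$ into finitely many smooth pieces, each supported in one of the balls and bounded by $a_i^2$.

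We treat the balls one at a time. Translate and dilate the coordinates so that the ball becomes $B_1$, and divide the current metric by $\ell^2$. This leaves its components unchanged, multiplies their first derivatives by $\ell$, and multiplies the Ricci scalar by $\ell^2$. Apply Lemma \ref{lem:local}, with $a=\ell a_i$, to $\ell^2$ times the corresponding piece of $e_i$. In the original variables, this adds that piece to the Ricci scalar. It changes the metric only in the doubled ball, by as little as we wish, and changes its first derivatives by at most $C_0a_i$. The accumulated change in the derivatives never exceeds $NC_0a_i$. Hence \eqref{ell} guarantees the hypotheses of the lemma for every ball, and \eqref{step} follows.

By local finiteness, the sequence $g_i$ is eventually constant on each compact set. Its limit $\hat g$ is smooth, and \eqref{step} gives all the stated properties. \hfill$\square$

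The argument never used that $R_0$ is constant. It also applies to every indefinite signature in dimension $d\ge3$. One chooses $\dif z$ non-null with indefinite orthogonal complement, replaces the factors $3$ in \eqref{H} and \eqref{T} by $d-1$ (and $12$ by $4(d-1)$), and uses Sobolev exponent $2d$, lattice spacing $\ell/\sqrt d$ and $d+1$ functions $\psi$. Consequently, \textit{every smooth function on a manifold of dimension $d\geq3$ is the scalar curvature of a metric arbitrarily $C^0$-close to any given indefinite metric}. In those dimensions, this solves the existence and homotopy-class problems posed in \cite{Nardmann}.

\subsection{Proof of Result \ref{res:nonunique}}

We now keep the frequency fixed and let the amplitude tend to zero. Take normal coordinates at a point of the given open set. After rescaling as above, we may assume that $\bar B$ lies in that set and in a convex normal neighbourhood, and that $\|g-\eta\|_{C^1}\le\sigma/2$. The segment $\gamma$ of the $t$ axis with $|t|\le2$ is a timelike geodesic with $g_{tt}=-1$, and has proper time $4$.

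Build $H_1$ and $H_2$ with $a=1$ and $e=-c\cdot\psi$, where $|c|\le c_0$. Since $l_t^2$ is close to $1/2$, we can fix $c_0>0$ so small that
\begin{equation}\label{Stt}
\int_\gamma S_{tt}\,\dif t\ge\frac12\qquad\text{for all }|c|\le c_0 .
\end{equation}

\textit{Step 1: the linear order.} The linear part of Lemma \ref{lem:corr} gives a localised $k'$ with $L_gk'=-L_gH_1+\beta'\cdot\psi$. Hence $\beta'\cdot\psi=L_g(H_1+k')$. Let $Y\subset\mathbb R^5$ be the subspace of vectors $\beta'$ such that $\beta'\cdot\psi=L_gk''$ for some localised $k''$. Using a basis of $Y$, choose $k''$ linearly in $\beta'\in Y$ and independently of $\lambda$. By Lemma \ref{lem:wave}, the tensor $k=k'-k''$ satisfies
\begin{equation}\label{k}
L_g(H_1+k)=0,\qquad \|k\|_1=\bigo(\lambda^{-2}),\qquad \|k\|_2=\bigo(\lambda^{-1}),
\end{equation}
and it depends affinely on $c$.

\textit{Step 2: the exact solution.} Put $G^0=g+sH_1+s^2H_2$ and $G=G^0+sk$. We have
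\begin{equation}
R[G]-R[G^0]-sL_gk=s\int_0^1(L_{G^0+\tau sk}-L_g)k\;\dif\tau .
\end{equation}
Since $\|G^0+\tau sk-g\|_{C^1}=\bigo(s)$, estimate \eqref{Lip} bounds the norm $\|\cdot\|_{-1}$ of the right-hand side by $\bigo(s^2\lambda^{-2})$. Together with \eqref{wave} and \eqref{k}, this yields
\begin{equation}
R[G]=R[g]-s^2c\cdot\psi+E,\qquad \|E\|_{-1}=\bigo(s^2/\lambda).
\end{equation}
Fix $\lambda$ so large that the bound $C\rho_1$ in \eqref{corr} is at most $c_0s^2$, and that $\|k_{tt}\|_\infty\le1/(16\lambda)$. From now on, implicit constants may depend on this $\lambda$.

The function $E$ is smooth in $(s,c)$, and both $E$ and $\partial_sE$ vanish at $s=0$. Thus $\rho_1$ and $\rho_2$ are $\bigo(s^2)$, and Lemma \ref{lem:corr} applies for small $s$:
\begin{equation}
R[G+v]=R[g]+[\beta(c)-s^2c]\cdot\psi,\qquad \|v\|_2=\bigo(s^2).
\end{equation}
The map $c\mapsto\beta(c)/s^2$ sends the ball $|c|\le c_0$ continuously into itself. At a fixed point, $g_s=G+v$ has the same Ricci scalar as $g$, and (i) holds. The tensor $v$ is bounded in every $C^j$ and tends to zero uniformly, so interpolation gives (ii).

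\textit{Step 3: inequivalence.} On $\gamma$ we have $\theta=-\pi/2$, whence $H_1=-S/\lambda$. By \eqref{Stt}, the proper time of $\gamma$ in the metric $g_s$ is
\begin{equation}\label{clock}
\int_{-2}^2\sqrt{1-(g_s-g)_{tt}}\;\dif t=4+\frac s2\int_\gamma\left(\frac{S_{tt}}{\lambda}-k_{tt}\right)\dif t+\bigo(s^2)\ge4+\frac{s}{8\lambda}+\bigo(s^2),
\end{equation}
which exceeds $4$ for small $s$. Suppose that an isometry from $g_s$ to $g$ is the identity on an open subset of $M\setminus\bar B$. Local isometries of a connected manifold are determined by their value and differential at one point, so it is the identity on all of $M\setminus\bar B$. It therefore maps $\gamma$ to a $g$-timelike curve in $\bar B$ with the same endpoints and proper time greater than $4$. This is impossible, because timelike geodesics maximise proper time within a convex normal neighbourhood \cite{ONeill}. \hfill$\square$

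The empty linear spectrum of $f=R^2$ has been attributed to an accidental gauge symmetry which is broken at higher orders \cite{Karananas}. Result \ref{res:nonunique} shows that local indeterminacy nevertheless persists in the full theory. By \eqref{clock}, it can be detected with a clock.

\section{Rigidity of the Ricci scalar near constant-curvature solutions}\label{sec:rigid}

All the solutions constructed so far have $R=R_0$. We now ask whether solutions with $R\not\equiv R_0$ can lie close to them. We shall work in the Jordan frame, since the Einstein frame is singular at $f'=0$.

In this Section we assume, in addition to \eqref{deg}, that $f'$ is strictly monotonic on a small interval on each side of $R_0$. This holds for every non-zero analytic $f$, whatever the value of $f''(R_0)$, and for $f=|R-R_0|^p$ with $p>1$. Then $R_0$ is an isolated zero of $f'$, and
\begin{equation}\label{mono}
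|f(R)|\le|R-R_0|\,|f'(R)|\qquad\text{for $R$ near $R_0$.}
\end{equation}

Let $\varphi=f'(R)$. Eliminating $\Box\varphi$ by means of the trace of \eqref{eom}, the field equations become
\begin{equation}\label{D}
(\D_g\varphi)_{\mu\nu}\equiv\nabla_\mu\nabla_\nu\varphi-\left(R_{\mu\nu}-\frac R3g_{\mu\nu}\right)\varphi=\frac{f(R)}6g_{\mu\nu}.
\end{equation}
Together with $\nabla_\mu f(R)=\varphi\nabla_\mu R$, this is a homogeneous linear system of ordinary differential equations for $(\varphi,\nabla\varphi,f(R))$ along any curve. If $R=R_0$ on an open set, these quantities vanish there, and hence everywhere. Since $R_0$ is an isolated zero of $f'$, \textit{a vacuum solution with $R=R_0$ on a non-empty open set has $R=R_0$ on all of $M$.}

By a \textit{region} $\Omega$ we shall mean a connected finite union of coordinate balls, each relatively compact in its chart. For a constant-curvature solution $g$, define
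\begin{equation}\label{K}
\K(\Omega)=\{u\in C^\infty(\Omega):\ \D_gu=0\}.
\end{equation}
This is the Lorentzian version of the space of static potentials of \cite{FM,Corvino}, where the argument along curves is standard. That argument shows that $u$ is determined by its value and gradient at a point, so $\dim\K(\Omega)\le5$.

Let $g_i$ be vacuum solutions on $M$ converging to $g$ in $C^1(\bar\Omega)$. Write $R_i=R[g_i]$, $\varphi_i=f'(R_i)$ and $m_i=\sup_\Omega|\varphi_i|$. By \eqref{div}, $R_i\to R_0$ as distributions. Testing against a non-negative bump function and using the mean value theorem, we find in every ball in $\Omega$ points $x_i$ with
\begin{equation}\label{points}
R_i(x_i)\to R_0 .
\end{equation}

Consider first those indices for which $m_i>0$, and set $u_i=\varphi_i/m_i$. The trace-free part of \eqref{D} reads $\D^\circ_{g_i}u_i=0$, and does not involve $f$. We show in Appendix \ref{app:korn} that this equation bounds $u_i$ in $W^{1,8}$ on each of the balls forming $\Omega$, uniformly for large $i$. By the compact Sobolev embedding, every subsequence has a further subsequence which converges uniformly, and weakly in $W^{1,8}$, to some $u$ with $\sup_\Omega|u|=1$. Taking the points \eqref{points} in a ball where $|u|>1/2$, we obtain $m_i=|f'(R_i(x_i))|/|u_i(x_i)|\to0$. Hence $m_i\to0$ along the whole sequence.

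For every small $\epsilon>0$, both $f'(R_0\pm\epsilon)$ are non-zero. For large $i$, the function $R_i$ therefore omits the values $R_0\pm\epsilon$ on $\Omega$. By \eqref{points} and connectedness, $|R_i-R_0|<\epsilon$ throughout $\Omega$. Thus $R_i\to R_0$ uniformly. For large $i$, it follows that $m_i=0$ implies $R_i=R_0$ on $\Omega$, and so on $M$. If instead $m_i>0$, then \eqref{mono} gives
\begin{equation}
\D_{g_i}u_i=\frac{f(R_i)}{6m_i}\,g_i\longrightarrow0\qquad\text{uniformly on }\Omega .
\end{equation}
By estimate \eqref{Dcont} in Appendix \ref{app:korn}, the left-hand side converges to $\D_gu$ as a distribution along each of the subsequences above. Hence $\D_gu=0$. This equation expresses all second derivatives of $u$ through lower ones, so $u$ is smooth. We have established the following.

\begin{result}\label{res:rigid}
Consider an $R_0$-degenerate model with $f'$ strictly monotonic near $R_0$ on each side, a constant-curvature solution $g$ and a region $\Omega$. If vacuum solutions $g_i$ converge to $g$ in $C^1(\bar\Omega)$, then $R[g_i]\to R_0$ uniformly on $\Omega$. Moreover, either $R[g_i]=R_0$ on all of $M$ for all large $i$, or a subsequence of $f'(R[g_i])/\sup_\Omega|f'(R[g_i])|$ converges uniformly to a non-zero element of $\K(\Omega)$.

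In particular, if $\K(\Omega)=0$, there is a $C^1(\bar\Omega)$ neighbourhood of $g$ in which the field equations \eqref{eom} are equivalent to the single equation $R=R_0$.
\end{result}

We shall call $g$ \textit{rigid} if $\K(\Omega)=0$ for some region $\Omega$. Result \ref{res:rigid} is compatible with the count of three degrees of freedom where $f'\neq0$ \cite{BarkerGlavan,GlavanV}. It shows, however, that the solutions carrying them cannot remain close to a rigid background throughout $\Omega$, however small that region is.

\section{Some paradigmatic applications}\label{sec:examples}

\subsection{Gluing of arbitrary constant-curvature solutions}

Let $g_-$ and $g_+$ be solutions with $R=R_0$ on $\mathbb R\times\Sigma$, both having spacelike slices of constant $t$, and let $T>0$. Interpolate their lapses, shifts and spatial metrics by convex combinations over $T/3<t<2T/3$. The outcome is Lorentzian, and Result \ref{res:density} applies with $U=\{0<t<T\}$. Hence \textit{there is a smooth vacuum solution equal to $g_-$ for $t\le0$ and to $g_+$ for $t\ge T$}, however short the transition.

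Likewise, consider two static, spherically symmetric solutions with the same $R_0$, regular on a common range of radii. Interpolating their metric functions, we can join them across an arbitrarily thin vacuum shell, which need not be static or spherical. For $R_0=0$, a flat interior can thus be joined to a Schwarzschild exterior of any mass, positive or negative, at any radius outside the horizon. This establishes the free matching suggested in \cite{CCD1}, with a thin transition layer in place of a junction surface.

\subsection{Localised closed timelike curves}

Let $U$ be any non-empty open subset of a constant-curvature solution. Deform the metric within a small chart in $U$ so that it equals $\eta$ on a smaller ball. There, introduce polar coordinates $(\varrho,\phi)$ in the $(x,y)$ plane, and replace $\eta$ by
\begin{equation}
\delta_{\mu\nu}-2\tau_\mu\tau_\nu,\qquad \tau=\cos\alpha\,\dif t+\sin\alpha\,\varrho\,\dif\phi .
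\end{equation}
The function $\alpha$ is compactly supported in the ball, away from $\varrho=0$, and equals $\pi/2$ on a circle $\{t=z=0,\ \varrho=\varrho_0\}$. This metric is Lorentzian because $\tau$ has unit Euclidean norm. The circle is timelike, and remains so under uniformly small changes of the metric. Result \ref{res:density} then provides \textit{a vacuum solution which has a closed timelike curve in $U$ and equals the original one elsewhere}.

This applies in particular to the solutions classed as metastable by the Einstein-frame criterion of \cite{CCD1}. When the original solution is Minkowski spacetime, a constant rescaling makes the curvature of the new one as small as desired, at the cost of enlarging the compact non-flat set.

\subsection{Rigid backgrounds}

Table \ref{tab:K} lists the space $\K$ for several backgrounds. On small balls in maximally-symmetric spacetimes, it consists of the affine functions (Minkowski) or of the linear functions of the five embedding coordinates [(Anti-)de Sitter]. The other entries are obtained as follows.

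\begin{table}[h]
\caption{\label{tab:K}The space \eqref{K} on a small ball $\Omega$. Here $W^2=W_{\mu\nu\rho\sigma}W^{\mu\nu\rho\sigma}$ is the square of the Weyl tensor. Result \ref{res:nonunique} applies to every row.}
\begin{ruledtabular}
\begin{tabular}{lcl}
Background & $\dim\K$ & Limiting profile of $f'(R)$ in nearby solutions\\
\colrule
Maximally symmetric & 5 & Restricted to five parameters\\
Ricci-flat, $W^2\not\equiv0$ (Schwarzschild, Kerr) & 1 & Constant\\
Einstein, $R_0\ne0$, $W^2\not\equiv0$ (Kottler, Kerr--(A)dS) & 0 & None: $R=R_0$ exactly\\
Non-flat Class 1 solutions of \cite{CCD1} & 0 & None: $R=0$ exactly\\
Generic products of constant-curvature surfaces & 0 & None: $R=R_0$ exactly\\
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Einstein spaces.} Here $\D_gu=0$ reads $\nabla_\mu\nabla_\nu u=-(R_0/12)\,u\,g_{\mu\nu}$, and the Ricci identity gives $W_{\mu\nu\rho\sigma}\nabla^\sigma u=0$. In four dimensions, $W^{\mu\nu\rho\tau}W_{\mu\nu\rho\sigma}=\frac14W^2\delta^\tau_\sigma$. Thus $\nabla u=0$ on the open set where $W^2\ne0$. If $R_0\neq0$, this forces $u=0$ there, and hence everywhere. If $R_0=0$, only the constants remain. They do arise as limits: take $f=R^2$ and Kerr--de Sitter metrics whose cosmological constant tends to zero.

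\textit{Class 1 solutions.} These have $\dif s^2=-F^2\dif t^2+\dif\mathbf x^2$, with $F=1+r_0/r$, $r_0\ne0$ and $R_0=0$. Their only non-zero Ricci components are the spatial ones, $R_{ab}=-\partial_a\partial_bF/F$. The mixed components of $\D_gu=0$ give $\partial_tu=F\,w(t)$ for some function $w$. Differentiating the spatial components with respect to $t$ gives $2w\,\partial_a\partial_bF=0$, so $u$ is static. The $tt$ component then gives $\partial_ru=0$, and the $rr$ component gives $uF''=0$. Hence $u=0$.

\textit{Products.} Take the product of a Lorentzian and a Riemannian surface with constant Gaussian curvatures $K_1$ and $K_2$, where $K_1+K_2=R_0/2$. On the first factor, the Hessian of $u$ must be $(K_1-R_0/3)u$ times the metric. The Ricci identity gives $(2K_1-R_0/3)\nabla u=0$ along that factor. Thus $u=0$ whenever $K_1\notin\{R_0/6,R_0/3\}$.

The last example can be implanted anywhere. Given an arbitrary metric, choose coordinates in which both it and such a product equal $\eta$ at the origin. A cutoff on a small ball makes the metric equal to the product near the origin, with an arbitrarily small uniform change. Now apply Result \ref{res:density}, taking $U$ to be the complement of a still smaller closed ball. It follows that \textit{the rigid solutions alone are uniformly dense among all Lorentzian metrics}.

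\section{Conclusions}\label{sec:conclusions}

We have shown that the lack of predictive power suspected in \cite{CCD1} is an exact property of every degenerate $f(R)$ model. The vacuum solutions of any such model approximate every spacetime uniformly (Result \ref{res:density}). Each constant-curvature solution shares its initial data with inequivalent solutions which are arbitrarily close to it in the smooth topology (Result \ref{res:nonunique}). Both statements concern the untruncated equations, so they cannot be attributed to a failure of perturbation theory. They hold equally in any other theory admitting all metrics with $R=R_0$ as solutions.

The freedom lies in the metric and not in its Ricci scalar. Near a rigid background, such as a Kerr--de Sitter black hole with $R=R_0\neq0$, the ten field equations reduce exactly to $R=R_0$ (Result \ref{res:rigid}). On such backgrounds, the small perturbations of $R$ probed by the Einstein-frame potential are not realised by any nearby vacuum solution.

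These conclusions have definite limits. They concern the classical vacuum theory, and do not affect the Cauchy problem where $f'\ne0$. When $R[g]\not\equiv R_0$, the approximations in Result \ref{res:density} necessarily have unbounded second derivatives, and we make no claim about the convergence of their geodesics. Finally, we have not determined which elements of a non-trivial space $\K$ are attained as limits of exact solutions.

\appendix

\section{Localised correction of the Ricci scalar}\label{app:corr}

In this Appendix we prove Lemma \ref{lem:corr}. We rely on the following theorem of Costabel and McIntosh \cite{CM} on the Bogovski\u{\i} operator. There are pseudodifferential operators $\Bog^\mu$, with symbols of class $S^{-1}_{1,0}$, which preserve $C_c^\infty(B)$ and the property of being supported in $\bar B$, and which satisfy
\begin{equation}\label{Bog}
\partial_\mu\Bog^\mu F=F-\omega\int F .
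\end{equation}
On distributions supported in $\bar B$, they are bounded from $W^{j,p}$ to $W^{j+1,p}$ for all $j$ and all $1<p<\infty$.

Raising and lowering indices with $\eta$, define
\begin{equation}\label{T}
\pi^{\mu\nu}=\Bog^{(\mu}\Bog^{\nu)}F,\qquad (\T F)^{\mu\nu}=\pi^{\mu\nu}-\frac13\eta^{\mu\nu}\pi^\rho{}_\rho .
\end{equation}
Using \eqref{Bog} twice, we find
\begin{equation}\label{inverse}
L_\eta\T F=\partial_\mu\partial_\nu\pi^{\mu\nu}=F-J(F)\cdot\psi,\qquad J(F)=\left(\int F,\ \int\Bog^\mu F\right).
\end{equation}
The operator $\T$ has order $-2$ and preserves localised fields. Its commutator with $\partial_\mu$ also has order $-2$, since it is obtained by differentiating the symbol with respect to position. Hence, for localised $F$,
\begin{equation}\label{Tbounds}
\|\T F\|_{1}+|J(F)|\le C\|F\|_{-1},\qquad \|\T F\|_2\le C\|F\|_0,\qquad \|[\partial^\alpha,\T]F\|_2\le C_\alpha\|F\|_{|\alpha|-1}.
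\end{equation}

Let $P(v)=R[G+v]-R[G]-L_\eta v$, which is localised when $v$ is. Suppose that $v$ and $v'$ have $C^1$ norm at most $\sigma$. Integrating \eqref{Lip} along the segment joining them gives
\begin{equation}\label{P1}
\|P(v)-P(v')\|_{-1}\le C\sigma\|v-v'\|_1 .
\end{equation}
On the other hand, by \eqref{R},
\begin{align}
P(v)={}&[A(G+v)-A(\eta)]\,\partial^2v+[A(G+v)-A(G)]\,\partial^2G\nonumber\\
&+Q(G+v)(\partial G+\partial v,\partial G+\partial v)-Q(G)(\partial G,\partial G),\label{Pform}
\end{align}
so that
\begin{equation}\label{P2}
\|P(v)\|_0\le C\sigma\|v\|_2+C\|\partial^2G\|_\infty\|v\|_0 .
\end{equation}

\textit{Convergence.} Define localised tensors by $v_0=0$ and $v_{i+1}=-\T[E+P(v_i)]$. Take $\sigma$ small enough. As long as $\|v_i\|_{C^1}\le\sigma$, estimates \eqref{Tbounds}, \eqref{P1} and \eqref{P2} give
\begin{equation}
\|v_{i+1}\|_1\le C\rho_1+\tfrac12\|v_i\|_1,\qquad
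\|v_{i+1}\|_2\le C\|E\|_0+C\|\partial^2G\|_\infty\|v_i\|_1+\tfrac12\|v_i\|_2 .
\end{equation}
Hence $\|v_{i+1}\|_1\le C\rho_1$ and $\|v_{i+1}\|_2\le C\rho_2$, with constants independent of $i$. By \eqref{GN}, $\|v_{i+1}\|_{C^1}\le C\sqrt\delta$. This is at most $\sigma$ for small $\delta$, which closes the induction. By \eqref{P1}, $\|v_{i+1}-v_i\|_1\le\frac12\|v_i-v_{i-1}\|_1$. The sequence thus converges in $W^{1,8}$ to some $v$ supported in $\bar B$.

\textit{Smoothness.} Suppose that the $v_i$ are bounded in $W^{j+1,8}$, and hence in $C^j$, for some $j\ge1$. We already know this for $j=1$. Apply $\partial^\alpha$, with $|\alpha|=j$, to \eqref{Pform}. The only term containing $j+2$ derivatives of $v_i$ is $[A(G+v_i)-A(\eta)]\,\partial^2\partial^\alpha v_i$. Every other term has total differential order at most $j+2$, and so contains at most one factor with $j+1$ derivatives of $v_i$. All those terms are therefore bounded in $L^8$. Likewise, $P(v_i)$ is bounded in $W^{j-1,8}$. Commuting $\partial^\alpha$ with $\T$ by means of \eqref{Tbounds}, we obtain
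\begin{equation}
\|\partial^\alpha v_{i+1}\|_2\le\tfrac12\|\partial^\alpha v_i\|_2+C(j,G,E),
\end{equation}
where the smallness required of $\sigma$ does not depend on $j$. The $v_i$ are thus bounded in $W^{j+2,8}$. By induction and interpolation, $v$ is smooth and $v_i\to v$ in $C^\infty$. All these bounds are uniform on compact families of pairs $(G,E)$.

\textit{Conclusion.} Applying $L_\eta$ to $v=-\T[E+P(v)]$ and using \eqref{inverse} gives \eqref{corr}, with $\beta=J(E+P(v))$. Each vector $J(E+P(v_i))$ is continuous in $(G,E)$. By \eqref{P1}, these vectors converge to $\beta$ uniformly on compact families, so $\beta$ is continuous.

For the linear equation, replace $P(v)$ by $(L_G-L_\eta)v$. Estimates \eqref{P1} and \eqref{P2} then hold with no restriction on the size of $v$, and the same iteration is linear in $E$. \hfill$\square$

\section{An estimate for the trace-free field equations}\label{app:korn}

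Here all norms are taken on a fixed coordinate ball, which we identify with $B$, and $W^{-j,8}$ is the dual of $W_0^{j,8/7}$. Constants may depend on the smooth metric $g$, which need not be close to $\eta$.

Both $\D_gu$ and its trace-free part $\D_g^\circ u$ have the schematic form
\begin{equation}
\partial\,[A_1(g)\,\partial u+A_2(g)\,\partial g\,u]+A_3(g)\,\partial g\,\partial u+A_4(g)\,\partial g\,\partial g\,u,
\end{equation}
with smooth coefficients $A_1,\dots,A_4$. Therefore, for $g'$ close to $g$ in $C^1$,
\begin{equation}\label{Dcont}
\|(\D_{g'}-\D_g)u\|_{-1}+\|(\D^\circ_{g'}-\D^\circ_g)u\|_{-1}\le C\|g'-g\|_{C^1}\|u\|_1 .
\end{equation}

Let $Z=\D_g^\circ u$. Up to terms containing at most one derivative of $u$, the Ricci identity gives $\nabla^\mu Z_{\mu\nu}\simeq\frac34\nabla_\nu\Box u$, and hence
\begin{equation}
\nabla_\rho\nabla_\mu\nabla_\nu u\simeq\nabla_\rho Z_{\mu\nu}+\frac13g_{\mu\nu}\nabla^\sigma Z_{\sigma\rho}.
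\end{equation}
Passing to partial derivatives introduces terms with at most two derivatives of $u$. It follows that
\begin{equation}\label{third}
\|\partial^3u\|_{-2}\le C\,(\|Z\|_{-1}+\|u\|_0).
\end{equation}

We next use Ne\v{c}as's inequality \cite{Necas},
\begin{equation}
\|w\|_{-j}\le C\,(\|\partial w\|_{-j-1}+\|w\|_{-j-1}),\qquad j=0,1.
\end{equation}
On a ball, it follows from \eqref{Bog} by writing each test function as $\zeta=\partial_\mu\Bog^\mu\zeta+\omega\int\zeta$. Apply it to $w=\partial^2u$ with $j=1$, and then to $w=\partial u$ with $j=0$. Together with \eqref{third}, this gives
\begin{equation}
\|u\|_1\le C\,(\|\D_g^\circ u\|_{-1}+\|u\|_0).
\end{equation}
Finally, suppose that $u\in W^{1,8}$ solves $\D^\circ_{g'}u=0$. By \eqref{Dcont}, the first term on the right can be absorbed on the left when $\|g'-g\|_{C^1}$ is small. Then $\|u\|_1\le C\|u\|_\infty$, which is the bound used in Section \ref{sec:rigid}.

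\end{document}
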